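\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newcommand\C{\mathbb{C}}
\newcommand\CP{\mathbb{CP}}
\newcommand\db{\bar\partial}
\newcommand\Le{\mathcal{L}}
\newcommand\re{\operatorname{Re}}

\begin{document}

\title[Stability of projective $CR$ manifolds]
{A short proof of the stability theorem for projective $CR$ manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Brinkschulte, Hill and Nacinovich proved that a compact $2$-pseudoconcave
projective $CR$ manifold stays projective under small deformations that are
trivial to infinite order along a positive divisor. We derive their theorem
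from one estimate on a circle bundle, which follows from G\aa rding's
inequality. The proof also shows that the ambient projective variety need
not be deformed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper is about the persistence of projective $CR$ embeddings under
deformation. We give a short proof of the following result, whose first
assertion is the main theorem of Brinkschulte, Hill and Nacinovich
\cite[Theorem~1.1]{BHN}.

\begin{thm}\label{main}
Let $F$ be a positive line bundle on a reduced complex analytic variety $X$
of dimension $n+k$, and let $D$ be the support of the Cartier divisor of a
section of $F$. Let $\{M_t\}$ be a smooth one-parameter family of $CR$
structures of type $(n,k)$ on a compact smooth $(2n+k)$-dimensional
submanifold $M$ of $X_{\mathrm{reg}}$. Suppose that
\begin{enumerate}
\item $M_0$ is the structure that $M$ inherits from $X$;
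\item this structure is $2$-pseudoconcave;
\item each $M_t$ coincides with $M_0$ to infinite order along $M\cap D$.
\end{enumerate}
Then, for all small $|t|$, there is a generic $CR$ embedding $\Phi_t$ of
$M_t$ into a projective variety.

If $n\geq2$, this variety can be chosen independent of $t$. If in addition
$X$ is compact, it can be chosen to be $X$ itself, with $\Phi_t$ tending to
the inclusion in $C^\infty$ as $t\to0$.
\end{thm}

As in \cite[\S3.3, \S6.1]{BHN}, positivity is understood to imply that
sections of some power of $F$ embed $X$ into a projective space. For compact
$X$ this is the Kodaira--Grauert embedding theorem \cite{G}. When $k\geq1$,
condition (2) forces $n\geq4$. When $k=0$ and $n\leq1$, the $M_t$ are compact
Riemann surfaces or finite sets, and hence projective. We therefore assume
$n\geq2$ throughout.

The proof in \cite{BHN} turns $F$ into a $CR$ line bundle on $M_t$ and
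corrects the homogeneous coordinates by solving tangential Cauchy--Riemann
equations in a negative power of $F$. We keep this plan. The vanishing
theorem it requires is obtained there in three stages: a comparison between
the cohomology of $M_0$ and that of its tubular neighbourhoods \cite{HN1},
the Andreotti--Grauert vanishing theorem on those neighbourhoods \cite{AG},
and a passage from $M_0$ to $M_t$ by subelliptic estimates, harmonic theory
and semicontinuity. The target variety then comes from the theory of $CR$
meromorphic functions \cite{HN2}.

Here the three stages are replaced by one estimate,
Proposition~\ref{estimate}, proved directly for all small $t$ and all
nonpositive powers of the bundle. Its proof uses integration by parts and
textbook pseudodifferential calculus; no subelliptic estimate or vanishing
theorem is quoted. The same estimate shows that the corrected coordinates
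still satisfy the equations of $X$. Thus for compact $X$ the theory of
\cite{HN2} is not needed, and projective spaces and Fano varieties need no
separate treatment. For noncompact $X$ we use \cite{HN2} once, on the
undeformed manifold, to reduce to the compact case.

The ingredients have well-known origins. Subellipticity on pseudoconcave
$CR$ manifolds is treated in \cite{HN1}. The integration by parts is Kohn's
(see \cite{FK}), and the use of the sign of a commutator and the $L^2$
duality argument are H\"ormander's \cite{H1,H2}. Treating all powers of a
line bundle at once on the dual bundle goes back to Grauert \cite{G}. In
hypersurface type, Mendoza \cite{Me} deduced vanishing theorems from
microlocal hypoellipticity, and Hsiao, Li and Marinescu \cite{HLM} used
simultaneous vanishing of Fourier components of the cohomology to prove
stability of equivariant embeddings of strictly pseudoconvex manifolds. The
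idea that high-order contact along a positive divisor forces stability
appears, for pseudoconcave surfaces, in Epstein and Henkin
\cite[Part~II]{EH}.

In higher codimension, stability inside a fixed manifold $X$ is known when
$H^{0,1}(M,T^{1,0}X)=0$: see Polyakov \cite{P} for regular $3$-pseudoconcave
manifolds, and Laurent-Thi\'ebaut \cite{LT} for horizontal deformations of
$2$-pseudoconcave ones. Compactly supported deformations in $\C^{n+k}$ were
treated by Brinkschulte and Hill \cite{BH}.

\section{Preliminaries and notation}

\subsection{$CR$ structures and $2$-pseudoconcavity}
A $CR$ structure of type $(n,k)$ on a $(2n+k)$-manifold is a rank $n$
subbundle $T^{0,1}$ of the complexified tangent bundle which is closed under
brackets and meets its conjugate only in $0$. A real covector $\xi$ is
\emph{characteristic} if it annihilates $T^{0,1}$. Its \emph{Levi form} is
the Hermitian form
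\[
\Le_\xi(Z,Z')=i\,\xi([Z,\bar Z'])\qquad\text{on }T^{0,1}.
\]
The structure is \emph{$2$-pseudoconcave} if $\Le_\xi$ has at least two
eigenvalues of each sign for every characteristic $\xi\neq0$. A smooth
embedding into a complex manifold is a \emph{$CR$ embedding} if $T^{0,1}$
consists exactly of the vectors whose images have type $(0,1)$. It is
\emph{generic} if the target has dimension $n+k$.

By (1), $T_pM$ spans $T_pX$ over $\C$, so no nonzero holomorphic polynomial
on $T_pX$ vanishes on $T_pM$. Looking at the lowest term of a Taylor series,
we see that
\begin{equation}\label{finite}
\text{a nonzero holomorphic germ at $p\in M$ has finite order on $M$.}
\end{equation}
In particular $M\setminus D$ is dense in $M$.

We say \emph{flat} for ``vanishing to infinite order''. Fix a Riemannian
metric on $M$ and put $V=T^{0,1}M_0$. For small $|t|$, orthogonal projection
is an isomorphism $L\mapsto L_t$ from $V$ onto $T^{0,1}M_t$. By (3), $L_t-L$
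is flat along $M\cap D$ for every smooth section $L$ of $V$.

\subsection{The circle bundle}
Embed $X$ by sections of a power of $F$, including among them the
corresponding power of the section that defines $D$. Then
\[
X\subset\CP^m,\qquad D=X\cap\{z_0=0\}.
\]
Set
\[
S=\{z\in\C^{m+1}: |z|=1,\ [z]\in M\},\qquad \Sigma=S\cap\{z_0=0\},
\]
and let $\pi:S\to M$ be the projection. Write $iE$ for the real vector field
generating the rotations $z\mapsto e^{i\vartheta}z$, so that $Ez_j=z_j$. The
form $\theta=-i\sum\bar z_j\,dz_j$ is real on $S$, and $\theta(iE)=1$. A
vector field $L$ on $M$ has a unique lift $L^\#$ to $S$ with
$\theta(L^\#)=0$, and $L^\#$ commutes with $E$. The lifts of the sections of
$V$ span the $CR$ structure $S_0$ that $S$ inherits from $\C^{m+1}$.

Pseudoconcavity and positivity enter the estimate through the next lemma.

\begin{lem}\label{levi}
If $\xi\neq0$ is characteristic for $S_0$ and $\xi(iE)\leq0$, then $\Le_\xi$
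has at least two positive eigenvalues.
\end{lem}

\begin{proof}
Write $\xi=\pi^*\eta+\tau\theta$, where $\tau=\xi(iE)$ and $\eta$ is
characteristic for $M_0$. For $Z=L^\#$ with $L$ in $V$ we have
$\theta([Z,\bar Z])=-d\theta(Z,\bar Z)=i\sum|Z\bar z_j|^2$. Hence
\[
\Le_\xi(Z,Z)=\Le_\eta(L,L)-\tau\sum|Z\bar z_j|^2 .
\]
If $\eta\neq0$, this is positive on a $2$-plane on which $\Le_\eta$ is
positive. If $\eta=0$, then $\tau<0$, so the form is positive definite, and
$n\geq2$.
\end{proof}

\begin{defn}\label{lifting}
A \emph{lifting} of $\{M_t\}$ is a family of $CR$ structures $S_t$ on $S$
spanned by vector fields
\[
\hat L_t=L_t^\#+\gamma_t(L)E,\qquad L\text{ a section of }V,
\]
where $\gamma_t$ is a section of $V^*$, smooth jointly in the point of $M$
and in $t$, with $\gamma_0=0$.
\end{defn}

The constant family $M_t=M_0$ has the lifting $S_t=S_0$. A lifting of the
given family will be constructed in \S\ref{seclift}.

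Given a lifting, we use $L\mapsto\hat L_t$ to regard the $(0,q)$-forms on
$S_t$ as sections of the fixed Hermitian bundle $\pi^*\Lambda^qV^*$. In a
local orthonormal frame $L_1,\dots,L_n$ of $V$, put $Z_j=(\hat L_j)_t$. For a
function $u$, and for a $(0,1)$-form $\alpha$ with coefficients $a_j$, the
tangential Cauchy--Riemann operator $\db_t$ of $S_t$ and its adjoint are
\begin{equation}\label{local}
(\db_tu)_j=Z_ju,\qquad
(\db_t\alpha)_{hj}=Z_ha_j-Z_ja_h+\cdots,\qquad
\db_t^*\alpha=\sum Z_j^*a_j .
\end{equation}
The dots are terms of order zero, formal adjoints refer to a
rotation-invariant volume on $S$, and $\db_t^*u=0$. Integrability gives
$\db_t^2=0$. The field $E$ acts on forms coefficientwise in these frames. A
form has \emph{weight} $w\in\mathbb Z$ if $E\alpha=w\alpha$. Forms of
different weights are orthogonal, and $\db_t$, $\db_t^*$ preserve weights.

\subsection{Two facts from linear analysis}
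We write $(\cdot|\cdot)$ for the $L^2$ product on $S$ and $\|\cdot\|_s$ for
the norm of the Sobolev space $W^s$. The principal symbol of a vector field
$Z$ is $i\xi(Z)$. We call a matrix \emph{positive} if its Hermitian part is
positive definite. Besides the basic calculus of classical
pseudodifferential operators, we use the following
(see \cite[Chapter~II]{T}).

\smallskip
\emph{G\aa rding's inequality.} If $G$ has order $2s+1$ and its principal
symbol is positive at every $\xi\neq0$, then
$\|\alpha\|_{s+1/2}^2\leq C\re(G\alpha|\alpha)+C'\|\alpha\|_s^2$ for all
smooth $\alpha$, with constants $C,C'>0$.

\smallskip
\emph{Friedrichs' lemma.} There are smoothing operators $J_\delta$, tending
strongly to the identity on every $W^s$ as $\delta\to0$, whose commutators
with a first order differential operator are bounded on $W^s$ uniformly in
$\delta$. The bound depends on finitely many derivatives of the coefficients.

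\smallskip
After averaging over the rotations, the $J_\delta$ preserve weights.

\section{Vanishing results}

In this section $\{S_t\}$ is any lifting of a smooth family satisfying (1)
and (2). All constants are independent of $t$ and of the weight.

\subsection{The estimate}
Put $N_s(\alpha)=\|\db_t\alpha\|_s+\|\db_t^*\alpha\|_s+\|\alpha\|_s$, the
derivatives being taken in the sense of distributions.

\begin{prop}\label{estimate}
There are $\epsilon>0$ and constants $C_s$, $s\geq0$, with the following
property. If $|t|\leq\epsilon$, $q\in\{0,1\}$, and $\alpha$ is a $(0,q)$-form
of weight $w\leq0$ with $N_s(\alpha)<\infty$, then $\alpha\in W^{s+1/2}$ and
\begin{equation}\label{sub}
\|\alpha\|_{s+1/2}\leq C_sN_s(\alpha).
\end{equation}
\end{prop}

\begin{proof}
Friedrichs' lemma gives $N_s(J_\delta\alpha)\leq CN_s(\alpha)$, so we may
assume that $\alpha$ is smooth.

Work on an open set $U\subset S$ with a frame as in \eqref{local}, and let
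$a$ be the column of coefficients of $\alpha$. Let $b$ be a smooth column of
the same size with compact support in $U$. For $q=0$ put
$Q(b)=\sum\|Z_jb\|_0^2$ and $R=0$. For $q=1$ put
\begin{equation}\label{parts}
\begin{aligned}
Q(b)&=\sum_{h<j}\|Z_hb_j-Z_jb_h\|_0^2+\Big\|\sum_jZ_j^*b_j\Big\|_0^2\\
&=\sum_{h\neq j}\|Z_hb_j\|_0^2+\sum_j\|Z_j^*b_j\|_0^2+(Rb|b),
\end{aligned}
\end{equation}
where $(Rb)_h=\sum_{j\neq h}[Z_h,Z_j^*]b_j$. The second line comes from
expanding the squares and integrating the cross terms by parts.

Let $A$ be any scalar pseudodifferential operator of order $s$ whose kernel
has compact support in $U\times U$. Its commutators with $Z_j$, $Z_j^*$ and
$E$ have order $s$. So \eqref{local} gives
\begin{equation}\label{Q}
Q(Aa)+\|Aa\|_0^2\leq C_AN_s(\alpha)^2 .
\end{equation}

Now fix a covector $\xi\neq0$ on $S$. We claim that there are a frame near
its base point and a first order matrix differential operator $P_t$, smooth
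in $t$, such that the principal symbol of $P_0$ is positive at $\xi$ and, for
all $s$ and $A$ as above,
\begin{equation}\label{P}
\re(P_tAa|Aa)\leq C_AN_s(\alpha)^2 .
\end{equation}
At least one of the following three cases occurs.

\smallskip
(a) \emph{$\xi(iE)>0$.} Take $P_t=E$, whose symbol is $\xi(iE)$. Since
$EAa=wAa+[E,A]a$ and $w\leq0$, we get \eqref{P}.

\smallskip
(b) \emph{$\xi$ is characteristic for $S_0$ and $\xi(iE)\leq0$.} By
Lemma~\ref{levi} we can choose the frame so that $\Le_\xi$ is diagonal, with
its first two entries positive. Since $Z_j^*+\bar Z_j$ has order zero, the
symbol of $[Z_j^*,Z_h]$ at $\xi$, for $t=0$, is $\Le_\xi(Z_h,Z_j)$. So the
symbol of $R$ vanishes there, and that of $B_h=[Z_h^*,Z_h]$ is positive for
$h=1,2$. Take
\[
P_t=B_1\quad(q=0),\qquad
P_t=R+\operatorname{diag}(B_2,B_1,\dots,B_1)\quad(q=1).
\]
As $(B_hu|u)=\|Z_hu\|_0^2-\|Z_h^*u\|_0^2\leq\|Z_hu\|_0^2$, the formulas for
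$Q$ give $\re(P_tb|b)\leq Q(b)$. Now \eqref{P} follows from \eqref{Q}.

\smallskip
(c) \emph{$\xi$ is not characteristic for $S_0$.} Number the frame so that
$\xi(Z_1)\neq0$ for $t=0$. Take $P_t=R+cZ_1$, with $c\in\C$ chosen to make
$ic\,\xi(Z_1)$ a large positive number. Then the symbol of $P_0$ is positive
at $\xi$. For a test function $u$,
\[
\re(cZ_1u|u)\leq\min\{\|Z_1u\|_0^2,\|Z_1^*u\|_0^2\}+|c|^2\|u\|_0^2 .
\]
Hence $\re(P_tb|b)\leq Q(b)+|c|^2\|b\|_0^2$, and \eqref{P} again follows from
\eqref{Q}.

\smallskip
This proves the claim. The symbol of $P_t$ remains positive on a conic
neighbourhood of $\xi$ for small $|t|$. Finitely many such cones $\Gamma_\nu$,
with operators $P_{\nu,t}$, cover $T^*S\setminus0$. This fixes $\epsilon$,
independently of $s$. Given $s$, choose operators $A_\nu$ as above whose
principal symbols are supported in $\Gamma_\nu$ and have no common zero. Then
\[
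G_t=\sum_\nu A_\nu^*P_{\nu,t}A_\nu ,
\]
with each term acting in its own frame, has order $2s+1$ and a principal
symbol that is positive everywhere. By \eqref{P},
$\re(G_t\alpha|\alpha)\leq CN_s(\alpha)^2$, and G\aa rding's inequality gives
\eqref{sub}. Finally, $G_t:W^{s+1/2}\to W^{-s-1/2}$ is norm continuous in
$t$. So the constants in G\aa rding's inequality are locally uniform in $t$,
and hence uniform on $[-\epsilon,\epsilon]$.
\end{proof}

\subsection{The vanishing theorem}

\begin{thm}\label{vanish}
There is an integer $\ell_0>0$ such that, for $|t|\leq\epsilon$ and
$\ell\geq\ell_0$:
\begin{enumerate}
\item[(i)] smooth functions $v$ of weight $-\ell$ satisfy
$\|v\|_s\leq C'_s\|\db_tv\|_s$ for all integers $s\geq0$; in particular
$v=0$ if $\db_tv=0$;
\item[(ii)] every smooth $\db_t$-closed $(0,1)$-form $g$ of weight $-\ell$
equals $\db_tv$ for a smooth function $v$ of weight $-\ell$.
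\end{enumerate}
\end{thm}

\begin{proof}
All functions and forms in this proof have weight $-\ell$. For $q=0,1$ and
$N_0(\alpha)<\infty$, Proposition~\ref{estimate} gives
\[
\ell\|\alpha\|_0^2=|(E\alpha|\alpha)|\leq C\|\alpha\|_{1/2}^2
\leq C'N_0(\alpha)^2 .
\]
Choose $\ell_0\geq4C'$. For $\ell\geq\ell_0$ we obtain
\begin{equation}\label{gap}
\|\alpha\|_0\leq\|\db_t\alpha\|_0+\|\db_t^*\alpha\|_0 .
\end{equation}
This contains (i) for $s=0$. Induction with \eqref{sub}, in steps of $1/2$,
gives the rest of (i).

For (ii), let $\beta$ be a smooth $(0,1)$-form, and let $\alpha$ be its
orthogonal projection onto the space of $\db_t$-closed $L^2$ forms. That
space contains $\db_tu$ for every smooth $u$, so
$\db_t^*\alpha=\db_t^*\beta$. By \eqref{gap},
\[
|(\beta|g)|=|(\alpha|g)|\leq\|g\|_0\,\|\db_t^*\beta\|_0 .
\]
The Riesz representation theorem yields $v\in L^2$ with
$(\db_t^*\beta|v)=(\beta|g)$ for all $\beta$, that is, $\db_tv=g$. By
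Proposition~\ref{estimate}, $v$ lies successively in
$W^{1/2},W^1,W^{3/2},\dots$, so it is smooth.
\end{proof}

\section{Deformations and the circle bundle}\label{seclift}

To lift the given family we must divide flat functions by $z_0$. The estimate
for the undeformed structure $S_0$ shows that this is possible.

\begin{lem}\label{divide}
Let $f(z,t)$ be a smooth function of $z\in S$ and $t$ which is flat along
$\Sigma$ for each $t$. Then $f/z_0$, extended by zero on $\Sigma$, has the
same properties.
\end{lem}

\begin{proof}
For $p\in M$ put $r=\min\{r_0,\operatorname{dist}(p,M\cap D)\}$, where
$r_0>0$ is a small constant. Every derivative of $f$ is $O(r^N)$ for all $N$,
locally uniformly in $t$. It suffices to bound $|z_0|$ from below by a
positive multiple of a power of $r$. Indeed, every derivative of $f/z_0$ off
$\Sigma$ is then also $O(r^N)$ for all $N$, so the extension by zero is
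smooth and flat.

Let $p\notin D$ and choose $h$ with $|z_h|$ maximal at $p$. The constants
below do not depend on $p$. By \eqref{finite} and compactness, there is an
integer $\mu$ such that the $\mu$-jet at $p$ of $(z_0/z_h)|_M$ has norm at
least $c>0$. For $r_0$ small, the open ball $B\subset M$ with centre $p$ and
radius $r$ is contractible, and $z_0/z_h$ is bounded and has no zeros on $B$.
So
\[
z_0/z_h=\phi^{\mu+1}\quad\text{on }B,
\]
where $\phi$ is a smooth $CR$ function for $M_0$ and $|\phi|\leq C$.

Take $\chi\in C_0^\infty(B)$, equal to $1$ near $p$, with
$\|\chi\|_{C^j}\leq C_jr^{-j}$. Regard $u_j=\chi^{j+1}\phi$ as a function of
weight $0$ on $S$. Then $\|u_0\|_0\leq C$, $u_{j+1}=\chi u_j$ and
$\db_0u_{j+1}=(j+2)u_j\db_0\chi$. Proposition~\ref{estimate}, applied to the
constant family, gives
\[
\|u_{j+1}\|_{(j+1)/2}\leq C_jr^{-j-1}\|u_j\|_{j/2}.
\]
By iteration and Sobolev's embedding theorem, the $\mu$-jet of $\phi$ at $p$
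is $O(r^{-N})$ for some fixed $N$. In a derivative of order at most $\mu$ of
$\phi^{\mu+1}$, every term contains an undifferentiated factor $\phi$. Hence
$c\leq C|\phi(p)|\,r^{-N\mu}$. Since $|z_h|\geq(m+1)^{-1/2}$ over $p$, we get
$|z_0|\geq c'r^{N\mu(\mu+1)}$ there.
\end{proof}

\begin{rmk}
The same division is used in \cite[Proposition~3.2]{BHN}. We have included a
proof because, for general smooth functions, finite order of vanishing of the
denominator is not enough. For example, $x^2+e^{-1/y^2}$ vanishes only at the
origin of $\mathbb R^2$, to order two, but it does not divide the flat
function $\exp(-(x^2+y^2)^{-1/2})$.
\end{rmk}

The next statement is the circle bundle form of the line bundle constructed
in \cite[\S3.3]{BHN}.

\begin{prop}\label{lift}
The family $\{M_t\}$ of Theorem~\ref{main} has a lifting such that
$\db_tz_0=0$ and every $\db_tz_j$ is flat along $\Sigma$.
\end{prop}

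\begin{proof}
For $L$ in $V$, the functions $L_t^\#z_j=(L_t-L)^\#z_j$ have weight $1$, are
flat along $\Sigma$, and vanish for $t=0$. By Lemma~\ref{divide},
\[
\gamma_t(L)=-(L_t^\#z_0)/z_0
\]
is smooth and flat. It has weight $0$, so it defines a section $\gamma_t$ of
$V^*$. The fields $\hat L_t$ of Definition~\ref{lifting} then satisfy
$\hat L_tz_0=0$, and every $\hat L_tz_j$ is flat.

Their span meets its conjugate only in $0$, because $\pi_*$ maps it
isomorphically onto $T^{0,1}M_t$. To check integrability, note that off
$\Sigma$ the field $\hat L_t$ is the only lift of $L_t$ annihilating $z_0$.
So if $[L_t,L'_t]=L''_t$, then $[\hat L_t,\hat L'_t]=\hat L''_t$ off
$\Sigma$, and by density everywhere.
\end{proof}

\section{Proof of Theorem \ref{main}}

\subsection{Compact ambient varieties}\label{compact}
Suppose that $X$ is compact. By Chow's theorem it is the common zero set in
$\CP^m$ of finitely many homogeneous polynomials, of degrees at most $d$,
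say. Take the lifting of Proposition~\ref{lift}, and fix $\ell=\ell_0+d$,
with $\ell_0$ as in Theorem~\ref{vanish}.

By Lemma~\ref{divide}, the forms
\[
g_j=z_0^{-\ell-1}\,\db_tz_j,\qquad 0\leq j\leq m,
\]
are smooth in $(z,t)$. They have weight $-\ell$ and vanish for $t=0$. They
are $\db_t$-closed, because $\db_tz_0=0$ and $S\setminus\Sigma$ is dense.
Theorem~\ref{vanish} provides smooth functions $v_j$ of weight $-\ell$ with
$\db_tv_j=g_j$, and shows that $v_j\to0$ in $C^\infty$ as $t\to0$. The
functions
\[
\zeta_j=z_j-z_0^{\ell+1}v_j
\]
are therefore $CR$ on $S_t$, have weight $1$, and tend to $z_j$. For small
$|t|$ they define a $CR$ map
\[
\Phi_t=[\zeta_0:\dots:\zeta_m]:M_t\longrightarrow\CP^m ,
\]
which tends to the inclusion in $C^\infty$. As $M$ is compact, $\Phi_t$ is a
smooth embedding for small $|t|$. The kernel of the $(1,0)$-component of
$d\Phi_t$ contains $T^{0,1}M_t$. It has dimension $n$ at every point for
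$t=0$, and hence dimension at most $n$ for small $|t|$. So it equals
$T^{0,1}M_t$, and $\Phi_t$ is a $CR$ embedding.

It remains to see that the image lies in $X$. Let $\wp$ be one of the
defining polynomials, of degree $e\leq d$. Since $\wp(z)=0$ on $S$, expanding
$\wp(z-z_0^{\ell+1}v)$ gives
\[
\wp(\zeta)=z_0^{\ell+1}u,
\]
where $u$ is a polynomial in the $z_j$ and $v_j$, and so is smooth. Off
$\Sigma$, and by density everywhere, $u$ is $CR$ on $S_t$ and has weight
$e-\ell-1<-\ell_0$. By Theorem~\ref{vanish}(i), $u=0$. Thus
$\Phi_t(M)\subset X$. Since $X_{\mathrm{reg}}$ is an open neighbourhood of
$M$ in $X$, it contains $\Phi_t(M)$ for small $|t|$. Its dimension is $n+k$,
so the embedding is generic.

\subsection{The general case}
If $X\subset\CP^m$ is not compact, we replace it by a compact variety without
changing anything near $M$. This step does not involve the deformation. We
use \cite[Theorem~2.1 and the Remark in \S1]{HN2}: \emph{the field of $CR$
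meromorphic functions on a compact, connected, locally embeddable,
$1$-pseudoconcave $CR$ manifold of type $(n,k)$ has transcendence degree at
most $n+k$.}

Let $\Omega$ be the union of the components of $X_{\mathrm{reg}}$ that meet
$M$. By \eqref{finite} and the identity theorem, a component of $M$ has the
same Zariski closure as the component of $\Omega$ containing it. This closure
is therefore irreducible, of dimension at least $n+k$, and its rational
functions restrict injectively to $CR$ meromorphic functions on that
component of $M_0$. By the quoted theorem, the Zariski closure $Y$ of
$\Omega$ has pure dimension $n+k$.

Let $\rho:X'\to Y$ be the normalization. As $\rho$ is finite, $X'$ is
projective and $\rho^*\mathcal O(1)$ is ample. The inclusion of the manifold
$\Omega$ in $Y$ lifts to $X'$. The lift is an injective holomorphic map
between normal spaces of the same pure dimension, hence an open embedding.
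Thus $M\subset X'_{\mathrm{reg}}$, with the same induced $CR$ structure, and
the divisor of $\rho^*z_0$ meets $M$ in $M\cap D$. Applying \S\ref{compact}
to $X'$ completes the proof of Theorem~\ref{main}. \qed

\subsection{Projective spaces and Fano varieties}
These varieties are compact, so the last assertion of Theorem~\ref{main}
contains the two refinements \cite[Theorems~6.1 and~6.2]{BHN}.

\begin{cor}
Under the hypotheses of Theorem~\ref{main}, with $n\geq2$, let $X$ be
$\CP^{n+k}$ or any Fano variety. Then, for small $|t|$, $M_t$ has a generic
$CR$ embedding into the same $X$. \qed
\end{cor}

\end{document}
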